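\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Weight-one syzygies of singular curves]{Weight-one syzygies and gonality of curves with planar singularities}
\author{Claude}
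\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H20, 14H51, 14C05, 13D02}
\keywords{Koszul cohomology, singular curve, stable curve, gonality, Hilbert scheme of points}

\begin{abstract}
Ein and Lazarsfeld proved that the length of the linear strand in the resolution of a smooth curve of large degree is determined by its gonality. We solve the corresponding problem for all projective curves with planar singularities, which may be reducible or nonreduced. On such a curve $X$, a line bundle $B$ is $p$-very ample if and only if $K_{p,1}(X,B;L)$ vanishes for sufficiently positive $L$. The result is effective. In particular, it determines the length of the linear strand of the tricanonical model of every stable curve.
\end{abstract}

\maketitle

\section{Introduction}

\noindent All schemes are defined over $\CC$. By a \emph{planar curve} we mean a projective Cohen--Macaulay scheme $X$ of pure dimension one whose tangent spaces have dimension at most two. Nodal curves, ribbons, and effective divisors on smooth projective surfaces are planar. The dualizing sheaf $\omega_X$ of a planar curve is invertible. For line bundles $B$ and $L$ on $X$, the \emph{Koszul cohomology group} $K_{p,1}(X,B;L)$ is the homology of
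$$
\wedge^{p+1}H^0(L)\otimes H^0(B)\longrightarrow \wedge^{p}H^0(L)\otimes H^0(B\otimes L)\longrightarrow \wedge^{p-1}H^0(L)\otimes H^0(B\otimes L^2).
$$
We put $K_{p,1}(X;L):=K_{p,1}(X,\sO_X;L)$ and $r(L):=h^0(L)-1$. If $L$ is very ample and $H^0(\sO_X)=\CC$, the groups $K_{p,1}(X;L)$ form the linear strand of the minimal free resolution of $X\subseteq\PP^{r(L)}$. The line bundle $B$ is \emph{$p$-very ample} if $H^0(B)\to H^0(B|_\xi)$ is onto for each subscheme $\xi\subseteq X$ of length $p+1$.

\medskip

Suppose for a moment that $X$ is smooth of genus $g\geq 2$. Green and Lazarsfeld \cite{GL} conjectured that
\begin{equation}\label{eq:gon}
K_{q,1}(X;L)\neq 0\quad\Longleftrightarrow\quad 1\leq q\leq r(L)-\gon(X)
\end{equation}
when $\deg L$ is large. Ein and Lazarsfeld \cite{EL} proved this by showing that $K_{p,1}(X,B;L)=0$ for $\deg L\gg0$ exactly when $B$ is $p$-very ample. Rathmann \cite{Rat} obtained \eqref{eq:gon} for $\deg L\geq 4g-3$, and Niu and Park \cite{NP} for $\deg L\geq 2g+\gon(X)$.

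\medskip

Singular curves are central to the theory of syzygies, both as objects of study \cite{BE1,BE2} and in degeneration arguments \cite{FK,Far}. One therefore wants to know whether these theorems hold for them. Agostini \cite{Ago} proved on any projective scheme that the asymptotic vanishing of $K_{p,1}(X,B;L)$ forces $B$ to be $p$-very ample. The converse is the essential point. The vanishing theorems of \cite{EL,Rat,NP}, and their higher-dimensional relatives in \cite{ELY,Ago}, all assume smoothness. To our knowledge the converse has been open even for irreducible nodal curves.

\medskip

We prove it here for all planar curves. When $H^0(\sO_X)=\CC$, define the \emph{gonality} by
$$
\gon(X):=\min\{\operatorname{length}\xi \mid \xi\subseteq X \text{ is finite and } H^0(\omega_X)\to H^0(\omega_X|_\xi)\text{ is not onto}\}.
$$
By Serre duality, the condition on $\xi$ says that $\dim\Hom(I_\xi,\sO_X)\geq2$. Torsion-free sheaves on a Gorenstein curve are reflexive. Hence, for integral $X$, the gonality is the least degree of a torsion-free sheaf of rank one with two independent sections. Sheaves that are not invertible cannot be ignored. For instance, gluing two general points of a hyperelliptic curve of genus at least $3$ gives a curve of gonality $3$ with no finite map to $\PP^1$ of degree at most $3$.

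\begin{theorem}\label{thm:main}
Let $X$ be a planar curve with $H^0(\sO_X)=\CC$, and put $k:=\gon(X)$. If $L$ is a $k$-very ample line bundle with $H^1(L\otimes\omega_X^{-1})=0$, then
$$
K_{q,1}(X;L)\neq0\quad\Longleftrightarrow\quad 1\leq q\leq r(L)-k.
$$
In particular, this holds whenever $L$ has sufficiently large degree on each irreducible component of $X$.
\end{theorem}

The hypotheses can be checked uniformly on the whole moduli space $\overline{\mathcal M}_g$.

\begin{corollary}\label{cor:stable}
If $X$ is a stable curve of genus $g\geq2$, then \eqref{eq:gon} holds for $L=\omega_X^m$ and every $m\geq3$.
\end{corollary}

For integral curves we can reach smaller degrees. We write $\delta$ for the difference between the arithmetic genus and the geometric genus.

\begin{theorem}\label{thm:integral}
Let $X$ be an integral planar curve of arithmetic genus $g\geq2$ and gonality $k$. Then \eqref{eq:gon} holds
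\begin{enumerate}
\item for every line bundle $L$ with $\deg L\geq\min\{4g-3,\ 2g+2k+2\delta-2\}$;
\item for a general line bundle $L$ of any given degree $d\geq 2g+k-2$.
\end{enumerate}
\end{theorem}

The bound in (1) is not claimed to be optimal. We do not know whether the bound $2g+k$ of \cite{NP} is valid for \emph{every} line bundle when $X$ is singular.

\medskip

These results rest on the following vanishing theorem. For smooth curves, case (1) is due to Rathmann \cite{Rat} and case (2) to Niu and Park \cite[Theorem 1.3]{NP}.

\begin{theorem}\label{thm:van}
Let $X$ be a planar curve, $B$ a $p$-very ample line bundle, and $L$ a globally generated line bundle on $X$. Then $K_{p,1}(X,B;L)=0$ in each of the following cases:
\begin{enumerate}
\item $H^1(L\otimes B^{-1})=0$.
\item $X$ is integral and $h^1(L\otimes B^{-1})\leq r(B)-p-1-\delta$.
\item $X$ is integral, $L$ is general of its degree, and $-\chi(L\otimes B^{-1})\leq r(B)-p-1$.
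\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:asymp}
Fix a planar curve $X$, a line bundle $B$, and an integer $p\geq0$. If $L$ has sufficiently large degree on each irreducible component of $X$, then $K_{p,1}(X,B;L)=0$ if and only if $B$ is $p$-very ample.
\end{corollary}

We compute Koszul cohomology on the Hilbert scheme $X^{[p+1]}$, a method that goes back to Voisin \cite{Voi}. It reduces Theorem \ref{thm:van} to the vanishing of
$$
H^1(X^{[p+1]},M_{p+1,B}\otimes N_{p+1,L}),
$$
where $M_{p+1,B}$ and $N_{p+1,L}$ are the vector bundles with fibers $H^0(B\otimes I_\xi)$ and $\det H^0(L|_\xi)$. Singularities cause two difficulties. First, raising the degree of $L$ changes $N_{p+1,L}$ only by a line bundle pulled back from the symmetric product. The Hilbert--Chow morphism now has fibers of positive dimension, so Serre vanishing does not give even the asymptotic statement. Second, the locus in $X^{[a]}\times X^{[b]}$ where the two subschemes meet is in general not a Cartier divisor.

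\medskip

We deal with both by using the Fitting ideal $\sI_{a,b}$ of the intersection of the two universal subschemes. This ideal is symmetric in the two factors by definition. We identify it with a sheaf that Arinkin \cite{Ari} constructed from Haiman's isospectral Hilbert scheme. Haiman's theorems \cite{Hai1,Hai2} then allow us to compute its direct images on both factors. After that, we compare the two Leray spectral sequences by the method that Niu and Park \cite[Section 3]{NP} developed for symmetric products of smooth curves.

\medskip

Section \ref{sec:prelim} contains the results on Hilbert schemes, including the computation of direct images. Theorem \ref{thm:van} is proved in Section \ref{sec:van}. In Section \ref{sec:nonvan} we construct nonzero syzygies, and in Section \ref{sec:gon} we deduce the statements on gonality.

\section{Preliminaries on Hilbert schemes of planar curves}\label{sec:prelim}

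\noindent Let $X$ be a planar curve. We write $X^{[a]}$ for the Hilbert scheme of subschemes of length $a$, and $Z_a\subseteq X^{[a]}\times X$ for the universal subscheme. A line bundle $L$ on $X$ gives a vector bundle of rank $a$ and a line bundle on $X^{[a]}$:
$$
E_{a,L}:=\pr_{1,*}(\sO_{Z_a}\otimes\pr_2^*L),\qquad N_{a,L}:=\det E_{a,L}.
$$
Let $\pi\colon X^a\to X^{(a)}$ be the quotient by the symmetric group, and let $\rho\colon X^{[a]}\to X^{(a)}$ be the Hilbert--Chow, or norm, morphism \cite[6.3]{Del}. For an affine open set $U\subseteq X$, the functions on $U^{(a)}$ are spanned by the tensors $u^{\otimes a}$ with $u\in\Gamma(U,\sO_X)$. The function $\rho^*(u^{\otimes a})$ is the determinant of multiplication by $u$ on $E_{a,\sO_X}$. The invariant part $S_{a,L}$ of $\pi_*L^{\boxtimes a}$ is a line bundle, and a comparison of transition functions gives
\begin{equation}\label{eq:norm}
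N_{a,L\otimes B}\cong N_{a,B}\otimes\rho^*S_{a,L}.
\end{equation}

\medskip

A \emph{chart} will be an affine open set $U\subseteq X$ realized as a divisor $\{f=0\}$ on a smooth affine surface $S$ with trivial canonical bundle. Every finite subset of $X$ lies in a chart. Indeed, embed $X$ in $\PP^N$, and choose $N-2$ forms of large degree that vanish on $X$ and have independent differentials at the given points. Near these points they define a smooth surface, on which $X$ is a Cartier divisor, and it remains to shrink this surface. We may also arrange that a given line bundle is trivial on $U$. Thus the open sets $U^{[a]}$ and $U^{(a)}$ coming from such charts cover $X^{[a]}$ and $X^{(a)}$.

\medskip

We need the following facts about a surface $S$ as above. Haiman's results are stated for the affine plane, but they are local in the \'etale topology; see \cite[Section 1]{Sca}.

\begin{theorem}\label{thm:surface}
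\leavevmode
\begin{enumerate}
\item {\rm(\cite{Fog,Bea})} $S^{[a]}$ is smooth of dimension $2a$, with trivial canonical bundle.
\item {\rm(\cite{Bri})} The subschemes of length $m\geq1$ supported at a given point of $S$ form a variety of dimension $m-1$.
\item {\rm(\cite{Hai1,Hai2})} Let $Y:=(S^{[a]}\times_{S^{(a)}}S^a)_{\mathrm{red}}$ be the isospectral Hilbert scheme, with projections $\alpha\colon Y\to S^{[a]}$ and $\beta\colon Y\to S^a$. Then $Y$ is Cohen--Macaulay, $\alpha$ is finite and flat of degree $a!$, and $R\beta_*\sO_Y=\sO_{S^a}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:dim}
Let $U\subseteq S$ be a chart. The locus in $S^{[a]}$ of subschemes supported on $U$ has dimension at most $a$. Those among them whose support meets a given finite set form a locus of dimension at most $a-1$. The scheme $X^{[a]}$ is a local complete intersection of pure dimension $a$.
\end{lemma}

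\begin{proof}
By Theorem \ref{thm:surface}(2), the subschemes whose support is a given set of $j$ points form a locus of dimension $a-j$. The support moves in $U$ with $j$ parameters, or with at most $j-1$ if it must meet a finite set. This proves the two bounds. Finally, $U^{[a]}\subseteq S^{[a]}$ is the zero scheme of the section of the rank $a$ bundle $E_{a,\sO_S}$ given by $f$. By the first bound, this section is regular.
\end{proof}

Now let $T$ be a scheme of finite type, and let $\eta\subseteq X\times T$ be a closed subscheme that is finite and flat over $T$. Intersect the inverse images of $Z_a$ and $\eta$ in $X^{[a]}\times X\times T$, and push the structure sheaf of the intersection forward to $X^{[a]}\times T$. We denote the zeroth Fitting ideal of the resulting sheaf by
$$
\sI_{a,\eta}\subseteq\sO_{X^{[a]}\times T}.
$$
If $U\subseteq X$ and $T$ are affine, that sheaf is, on $U^{[a]}\times T$, the quotient of $E_{a,\sO_X}$ by the sections coming from $I_\eta$. Consequently
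\begin{equation}\label{eq:wedges}
\sI_{a,\eta}\otimes N_{a,L}\ \text{ is generated by the sections }\ s_1\wedge\cdots\wedge s_a,\quad s_i\in\Gamma(U\times T,L\otimes I_\eta).
\end{equation}

For a perfect complex $\sK$, let $\wedge^a\sK$ denote the direct summand $(\sK^{\otimes a})^{\sgn}$ of the derived tensor power on which the symmetric group acts by the sign character. If $\sK=[K^0\to K^1]$ consists of vector bundles in degrees $0$ and $1$, then $\wedge^a\sK$ has the term $\wedge^{a-i}K^0\otimes S^iK^1$ in degree $i$. If moreover its cohomology sheaves $\mathscr H^0$ and $\mathscr H^1$ are locally free, then
\begin{equation}\label{eq:cohwedge}
\mathscr H^i(\wedge^a\sK)=\wedge^{a-i}\mathscr H^0\otimes S^i\mathscr H^1 .
\end{equation}

The next proposition is our main tool. The sheaf $\Psi(F)$ in its proof, and the reason why that sheaf is Cohen--Macaulay, come from Arinkin's construction of the Poincar\'e sheaf on a compactified Jacobian \cite{Ari}.

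\begin{proposition}\label{prop:push}
For every line bundle $L$ on $X$, there are isomorphisms
\begin{align}
R(\rho\times\mathrm{id}_T)_*(\sI_{a,\eta}\otimes N_{a,L})&\cong\big((\pi\times\mathrm{id}_T)_*(L\otimes I_\eta)^{\boxtimes a}\big)^{\sgn},\label{eq:local}\\
R\pr_{T,*}(\sI_{a,\eta}\otimes N_{a,L})&\cong\wedge^aR\pr_{T,*}(L\otimes I_\eta),\label{eq:global}
\end{align}
where the box product is taken over $T$. They are compatible with the inclusions of $\sI_{a,\eta}$ and $I_\eta$ into the structure sheaves, which correspond to the empty family.
\end{proposition}

\begin{proof}
We drop $\mathrm{id}_T$ from the notation, and put $F:=L\otimes I_\eta$. Since $F$ is flat over $T$, the second isomorphism follows from the first by the K\"unneth formula.

For affine open sets $U\subseteq X$ and $T'\subseteq T$, the sections of $(\pi_*F^{\boxtimes a})^{\sgn}$ over $U^{(a)}\times T'$ form the $a$-th exterior power of the $\Gamma(T',\sO_T)$-module $\Gamma(U\times T',F)$. Send $s_1\wedge\cdots\wedge s_a$ to the section with the same name in \eqref{eq:wedges}. By the description of $\rho$, this map is linear over the functions on $U^{(a)}\times T'$. We obtain a morphism of sheaves
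$$
\theta\colon(\pi_*F^{\boxtimes a})^{\sgn}\longrightarrow\rho_*(\sI_{a,\eta}\otimes N_{a,L})
$$
with the stated compatibility. We must show that $\theta$ is an isomorphism and that the higher direct images vanish. These are local questions. We therefore take $T$ affine and work on a chart $U=\{f=0\}\subseteq S$ on which $L$ is trivial.

For a coherent sheaf $G$ on $S\times T$, define a sheaf on $S^{[a]}\times T$ by
$$
\Psi(G):=(\alpha_*\beta^*G^{\boxtimes a})^{\sgn}.
$$
Since $Y$ is closed in $S^{[a]}\times S^a$, this sheaf is generated by the sections coming from $\wedge^a\Gamma(G)$.

\smallskip

\noindent\emph{Step 1: $\Psi(\sO_{U\times T})$ is the line bundle $N_{a,\sO_X}$ on $U^{[a]}\times T$.} It suffices to treat the case in which $T$ is a point. Put $R:=\Gamma(S,\sO_S)$. As $\alpha$ is flat and generically a Galois cover with group $\mathfrak S_a$, the sheaf $\Psi(\sO_S)$ is invertible. Both $\Psi(\sO_S)$ and $\det E_{a,\sO_S}$ are quotients of $\wedge^aR\otimes\sO_{S^{[a]}}$. At a reduced subscheme $\{x_1,\dots,x_a\}$, both quotients are given by $u_1\wedge\cdots\wedge u_a\mapsto\det(u_i(x_j))$. Two invertible quotients that agree on a dense open subset of a smooth scheme are equal, so $\Psi(\sO_S)=\det E_{a,\sO_S}$.

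The sign part of the ideal of $U^a\subseteq S^a$ is $fR\wedge(\wedge^{a-1}R)$. Hence $\Psi(\sO_U)$ is the quotient of $\det E_{a,\sO_S}$ by the sections $fu_1\wedge u_2\wedge\cdots\wedge u_a$. Since $R$ generates $E_{a,\sO_S}$, these sections cut out the subscheme on which all sections of $E_{a,\sO_S}$ coming from $fR$ vanish. That subscheme is $U^{[a]}$.

\smallskip

\noindent\emph{Step 2: $\Psi(F)$ is flat over $T$, its fibers are Cohen--Macaulay of pure dimension $a$, and $R\rho_*\Psi(F)=(\pi_*F^{\boxtimes a})^{\sgn}$.} The fibers of $F$ over $T$ are ideals of finite colength in $\sO_U$, so they have projective dimension one on $S$. Thus $F$ has a locally free resolution of length one on $S\times T$. Its $a$-th box power is a locally free resolution $\sP$ of $F^{\boxtimes a}$ of length $a$.

For a closed point $t\in T$, the complex $\beta^*\sP_t$ is exact outside $\beta^{-1}(U^a)$. By Lemma \ref{lem:dim}, this set has codimension at least $a$ in the Cohen--Macaulay scheme $Y$. The acyclicity lemma shows that $\beta^*\sP_t$ resolves $\beta^*F_t^{\boxtimes a}$. By the Auslander--Buchsbaum formula, this sheaf is Cohen--Macaulay of pure dimension $a$. As this holds for every $t$, the complex $\beta^*\sP$ resolves $\beta^*F^{\boxtimes a}$, and that sheaf is flat over $T$. Finite direct images and direct summands preserve these properties. Moreover, Theorem \ref{thm:surface}(3) and the projection formula give
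$$
R\beta_*\beta^*F^{\boxtimes a}\cong R\beta_*\beta^*\sP\cong\sP\cong F^{\boxtimes a}.
$$
The last assertion of this step now follows from $\rho\alpha=\pi\beta$.

\smallskip

\noindent\emph{Step 3: $\Psi(F)=\sI_{a,\eta}\otimes N_{a,\sO_X}$.} Consider the natural map $\Psi(F)\to\Psi(\sO_{U\times T})$. On the fiber over $t$, it is an isomorphism away from the subschemes supported on $U$ that meet $\eta_t$. By Lemma \ref{lem:dim}, its kernel on this fiber has dimension less than $a$, so it vanishes by Step 2. The target is flat over $T$, and hence the map itself is injective. By Step 1 and \eqref{eq:wedges}, its image is $\sI_{a,\eta}\otimes N_{a,\sO_X}$.

All these identifications respect the generating sections $s_1\wedge\cdots\wedge s_a$. Therefore the isomorphism of Step 2 is $\theta$.
\end{proof}

When $T=X^{[b]}$ and $\eta$ is the universal subscheme, we write $\sI_{a,b}$ for $\sI_{a,\eta}$. Its definition treats the two factors of $X^{[a]}\times X^{[b]}$ in the same way. Thus \eqref{eq:global} applies to \emph{both} projections. Taking $T$ to be a point and $\eta$ empty, we also get
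\begin{equation}\label{eq:H0}
H^0(X^{[a]},N_{a,L})=\wedge^aH^0(L).
\end{equation}

\begin{lemma}\label{lem:omega}
The dualizing sheaf of $X^{[a]}$ is isomorphic to $N_{a,\omega_X}$.
\end{lemma}

\begin{proof}
Put $\Lambda:=\omega_{X^{[a]}}\otimes N_{a,\omega_X}^{-1}$. For a chart $U\subseteq S$, the sheaf $\omega_U$ is trivial, and adjunction on $S^{[a]}$ gives $\omega_{U^{[a]}}\cong N_{a,\sO_U}$. So $\Lambda$ is trivial on $U^{[a]}$.

By \eqref{eq:local}, we have $R\rho_*N_{a,\sO_X}=(\pi_*\sO_{X^a})^{\sgn}$. Grothendieck duality for $\rho$ and for $\pi$ gives
$$
\rho_*(\omega_{X^{[a]}}\otimes N_{a,\sO_X}^{-1})\cong(\pi_*\omega_{X^a})^{\sgn}\cong S_{a,\omega_X},
$$
because the natural action on $\omega_{X^a}$ is the permutation action on $\omega_X^{\boxtimes a}$ twisted by the sign. In view of \eqref{eq:norm}, this says that $\rho_*\Lambda\cong\sO_{X^{(a)}}$. Let $\lambda\in H^0(\Lambda)$ be a generator of $\rho_*\Lambda$. A trivializing section of $\Lambda$ on $U^{[a]}$ is a multiple of $\lambda$, so $\lambda$ vanishes nowhere.
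\end{proof}

If $B$ is $p$-very ample, there is an exact sequence of vector bundles on $X^{[p+1]}$,
\begin{equation}\label{eq:M}
0\longrightarrow M_{p+1,B}\longrightarrow H^0(B)\otimes\sO\longrightarrow E_{p+1,B}\longrightarrow0.
\end{equation}
For a globally generated line bundle $L$, we abbreviate the bundle $M_{1,L}$ on $X$ to $M_L$. The Koszul differential gives exact sequences
\begin{equation}\label{eq:koszul}
0\longrightarrow\wedge^{p+1}M_L\longrightarrow\wedge^{p+1}H^0(L)\otimes\sO_X\longrightarrow\wedge^pM_L\otimes L\longrightarrow0,
\end{equation}
and therefore, for any line bundle $B$,
\begin{equation}\label{eq:coker}
K_{p,1}(X,B;L)=\coker\big(\wedge^{p+1}H^0(L)\otimes H^0(B)\longrightarrow H^0(\wedge^pM_L\otimes L\otimes B)\big).
\end{equation}
We can now extend Voisin's criterion (\cite{Voi}, \cite[Lemma 1.1]{EL}) to planar curves.

\begin{lemma}\label{lem:voisin}
Let $B$ be $p$-very ample and $L$ globally generated. If $H^1(M_{p+1,B}\otimes N_{p+1,L})=0$, then $K_{p,1}(X,B;L)=0$.
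\end{lemma}

\begin{proof}
Put $V:=H^0(L)$, $N:=N_{p+1,L}$ and $Z:=Z_{p+1}$. Apply Proposition \ref{prop:push} with $T=X$ and with $\eta$ the diagonal. Then $\sI_{p+1,\eta}$ is the ideal of $Z$. The direct images of $L\otimes I_\eta$ are $M_L$ in degree zero and $H^1(L)\otimes\sO_X$ in degree one. By \eqref{eq:cohwedge}, the restriction sequence for $Z$ gives an exact sequence on $X$:
$$
0\to\wedge^{p+1}M_L\to\wedge^{p+1}V\otimes\sO_X\to\pr_{2,*}(N|_Z)\to\wedge^pM_L\otimes H^1(L)\to\wedge^pV\otimes H^1(L)\otimes\sO_X.
$$
The last map is injective, so $\pr_{2,*}(N|_Z)\cong\wedge^pM_L\otimes L$ by \eqref{eq:koszul}. Hence
$$
H^0(E_{p+1,B}\otimes N)=H^0\big((N\boxtimes B)|_Z\big)=H^0(\wedge^pM_L\otimes L\otimes B).
$$
Together with \eqref{eq:H0}, this identifies the map in \eqref{eq:coker} with $H^0(B)\otimes H^0(N)\to H^0(E_{p+1,B}\otimes N)$. By \eqref{eq:M}, its cokernel embeds in $H^1(M_{p+1,B}\otimes N)$.
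\end{proof}

\section{Effective vanishing for weight-one syzygies of planar curves}\label{sec:van}

\noindent We keep the notation of the previous section and prove Theorem \ref{thm:van}. The use of the two projections in Proposition \ref{prop:product} and Theorem \ref{thm:wedge}, and the duality step in Corollary \ref{cor:excess}, follow \cite[Section 3]{NP}. The ideal $\sI_{a,m}$ takes the place of the invertible ideal of the incidence divisor used there.

\medskip

Let $A$ be a line bundle on $X$. For an irreducible closed subset $W\subseteq X^{[m]}$, let $h_W(A)$ be the value of $h^0(A\otimes I_\eta)$ at a general point $\eta\in W$. We define the \emph{excess}
$$
e_m(A):=\max_W\big(h_W(A)-\codim W\big).
$$
It is nonnegative, as one sees by taking for $W$ a component of $X^{[m]}$. If $H^0(A)=0$, then $e_m(A)=0$.

\begin{lemma}\label{lem:mono}
For $m\geq1$ we have $e_{m-1}(A)\leq e_m(A)+1$.
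\end{lemma}

\begin{proof}
Given $W\subseteq X^{[m-1]}$, let $W'\subseteq X^{[m]}$ be the closure of the set of disjoint unions $\eta\sqcup\{x\}$, where $\eta\in W$ and $x$ lies on a fixed irreducible component of $X$. Then $\codim W'=\codim W$ and $h_{W'}(A)\geq h_W(A)-1$.
\end{proof}

\begin{proposition}\label{prop:product}
For all line bundles $A$ and $B$ on $X$,
$$
H^i\big(X^{[a]}\times X^{[m]},\ \sI_{a,m}\otimes(N_{a,A}\boxtimes N_{m,B})\big)=0\quad\text{for } i<a-e_m(A).
$$
\end{proposition}

\begin{proof}
Consider the complex $\sK:=R\pr_{2,*}(\sI_{a,m}\otimes N_{a,A})$ on $X^{[m]}$. It suffices to show that its cohomology sheaves vanish in degrees less than $a-e_m(A)$. Let $i$ be the least integer with $\mathscr H^i(\sK)\neq0$. Let $y$ be an associated point of this sheaf, with closure $W$, and put $\ell:=h_W(A)$ and $c:=\codim W$. The local cohomology of $\sK_y$ with support at the maximal ideal satisfies
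$$
H^i_y(\sK_y)=H^0_y(\mathscr H^i(\sK)_y)\neq0.
$$

Over the local ring $\sO_y$, the direct image of $A\otimes I_{Z_m}$ is represented by a minimal complex $[\sO_y^{\ell}\to\sO_y^{\ell'}]$ in degrees $0$ and $1$. By \eqref{eq:global}, the complex $\sK_y$ is therefore represented by free modules in degrees at least $a-\ell$. The ring $\sO_y$ is Cohen--Macaulay of dimension $c$ by Lemma \ref{lem:dim}. Hence $H^j_y(\sK_y)=0$ for $j<a-\ell+c$. It follows that $i\geq a-\ell+c\geq a-e_m(A)$.
\end{proof}

\begin{theorem}\label{thm:wedge}
Let $B$ be $p$-very ample, and suppose that $e_n(A)=0$ for some $n\geq0$. Then
$$
H^s(X^{[p+1]},\wedge^mM_{p+1,B}\otimes N_{p+1,A})=0\quad\text{for } 0\leq m\leq n\text{ and } s\leq p-n+m.
$$
\end{theorem}

\begin{proof}
Write $M:=M_{p+1,B}$ and $N:=N_{p+1,A}$, and use induction on $m$. The direct images of $B\otimes I_{Z_{p+1}}$ on $X^{[p+1]}$ are $M$ in degree zero and $H^1(B)\otimes\sO$ in degree one. Applying \eqref{eq:global} and \eqref{eq:cohwedge} to the first projection of $X^{[p+1]}\times X^{[m]}$, we find
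$$
R^t\pr_{1,*}(\sI_{p+1,m}\otimes N_{m,B})\cong\wedge^{m-t}M\otimes S^tH^1(B).
$$
The Leray spectral sequence thus takes the form
$$
E_2^{s,t}=H^s(\wedge^{m-t}M\otimes N)\otimes S^tH^1(B)\ \Longrightarrow\ H^{s+t}\big(\sI_{p+1,m}\otimes(N\boxtimes N_{m,B})\big).
$$
Fix $s\leq p-n+m$. The differentials arriving at position $(s,0)$ start at the positions $(s-1-t,t)$ with $1\leq t\leq m$. These terms vanish by induction, since $s-1-t\leq p-n+(m-t)$. Hence $E_2^{s,0}$ embeds in the abutment in degree $s$. Lemma \ref{lem:mono} gives $e_m(A)\leq n-m$, so $s<p+1-e_m(A)$. The abutment is then zero by Proposition \ref{prop:product}.
\end{proof}

\begin{corollary}\label{cor:excess}
Let $B$ be $p$-very ample and $L$ globally generated. Put $n:=r(B)-p-1$ and $A:=\omega_X\otimes B\otimes L^{-1}$. If $n=-1$, or if $n\geq0$ and $e_n(A)=0$, then $K_{p,1}(X,B;L)=0$.
\end{corollary}

\begin{proof}
The bundle $M:=M_{p+1,B}$ has rank $n+1$. If $n=-1$, it is zero and Lemma \ref{lem:voisin} applies. Otherwise $\det M=N_{p+1,B}^{-1}$ gives $M^\vee\cong\wedge^nM\otimes N_{p+1,B}$. By \eqref{eq:norm},
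$$
N_{p+1,\omega_X}\otimes N_{p+1,B}\otimes N_{p+1,L}^{-1}\cong N_{p+1,A}.
$$
Serre duality on $X^{[p+1]}$ and Lemma \ref{lem:omega} now give
$$
H^1(M\otimes N_{p+1,L})^\vee\cong H^p(\wedge^nM\otimes N_{p+1,A}).
$$
The right side vanishes by Theorem \ref{thm:wedge}, and we conclude by Lemma \ref{lem:voisin}.
\end{proof}

It remains to bound the excess on an integral curve. A Cartier divisor through a singular point can contain infinitely many subschemes of a given length. The following well-known bound controls this.

\begin{lemma}\label{lem:fibers}
If $X$ is integral, the fibers of $\rho\colon X^{[m]}\to X^{(m)}$ have dimension at most $\delta$.
\end{lemma}

\begin{proof}
Let $g$ be the arithmetic genus, $\widetilde X$ the normalization, and $\Phi$ a fiber of $\rho$. For $\eta\in\Phi$, write $I_\eta\sO_{\widetilde X}=\sO_{\widetilde X}(-v_\eta)$. The support and length of $\eta$ are fixed, so only finitely many divisors $v_\eta$ occur. Let $\Omega$ be the set of effective divisors $D$ of degree $g-\delta$ on the smooth locus of $X$ that avoid this support and satisfy $h^0(\widetilde X,D+v_\eta-v_{\eta'})\leq1$ whenever $\deg v_\eta=\deg v_{\eta'}$. Since $\widetilde X$ has genus $g-\delta$, the set $\Omega$ is open and nonempty, of dimension $g-\delta$.

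Consider the map $(\eta,D)\mapsto I_\eta(-D)$ from $\Phi\times\Omega$ to the compactified Jacobian of $X$, which has dimension $g$ by \cite{AIK}. If $(\eta',D')$ and $(\eta,D)$ have the same image, then $I_{\eta'}(-D')=\varphi\cdot I_\eta(-D)$ for a rational function $\varphi$ with divisor $v_{\eta'}+D'-v_\eta-D$ on $\widetilde X$. For fixed $(\eta,D)$, the definition of $\Omega$ leaves finitely many choices of $\varphi$ up to scalars, and each determines $(\eta',D')$. So the map has finite fibers, and $\dim\Phi+g-\delta\leq g$.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $X$ be integral and $n\geq0$.
\begin{enumerate}
\item If $h^0(A)\leq n-\delta$, then $e_n(A)=0$.
\item If $A$ is general of its degree and $\chi(A)\leq n$, then $e_n(A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sigma\subseteq X^{[n]}\times|A|$ be the set of pairs $(\eta,D)$ with $\eta\subseteq D$. Each $D$ is finite, so its subschemes of length $n$ lie in finitely many fibers of $\rho$. By Lemma \ref{lem:fibers}, we have $\dim\Sigma\leq h^0(A)-1+\delta\leq n-1$. If $h_W(A)\geq1$, then $\dim\Sigma\geq\dim W+h_W(A)-1$. Therefore $h_W(A)\leq\codim W$.

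\smallskip

\noindent(2) By semicontinuity of fiber dimension, the condition $e_n=0$ is open on the irreducible variety $\Pic^d(X)$. So it suffices to find one example of each degree $d$ in question. We claim that for any line bundle $A'$ and a general point $x\in X$,
\begin{equation}\label{eq:drop}
e_n(A'(-x))\leq\max\{0,\,e_n(A')-1\}.
\end{equation}
This is clear if $e_n(A')=0$. Otherwise, each $W$ attaining the maximum in $e_n(A')$ is a component of a closed set $\{\eta\mid h^0(A'\otimes I_\eta)\geq\ell\}$ with $\ell=h_W(A')\geq1$. There are finitely many such $W$. Choose a general $\eta$ in each of them. A general point $x$ imposes a nontrivial condition on each of the spaces $H^0(A'\otimes I_\eta)$, so $h_W(A'(-x))<h_W(A')$ for these $W$. This proves \eqref{eq:drop}.

If $\deg A'$ is large, then $H^1(A'\otimes I_\eta)=0$ for all $\eta\in X^{[n]}$, and hence $e_n(A')=\chi(A')-n$. Subtracting general points one at a time, we reach a line bundle $A$ of degree $d$ with $e_n(A)\leq\max\{0,\chi(A)-n\}=0$.
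\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
Define $n$ and $A$ as in Corollary \ref{cor:excess}; we may assume that $n\geq0$. Serre duality gives $h^0(A)=h^1(L\otimes B^{-1})$ and $\chi(A)=-\chi(L\otimes B^{-1})$. In case (1) we have $H^0(A)=0$, so $e_n(A)=0$. In cases (2) and (3) the same conclusion follows from Lemma \ref{lem:excess}. Now apply Corollary \ref{cor:excess}.
\end{proof}

\section{Nonvanishing for weight-one syzygies of planar curves}\label{sec:nonvan}

\noindent This section supplies the two nonvanishing statements that we need. The first adapts the construction of Green and Lazarsfeld \cite[Appendix]{Gre} to curves that may be reducible or nonreduced.

\begin{proposition}\label{prop:GL}
Let $X$ be a planar curve with $H^0(\sO_X)=\CC$ and gonality $k$, and let $L$ be a line bundle on $X$. Suppose that $X$ is integral or that $L$ is $k$-very ample. Then $K_{q,1}(X;L)\neq0$ for $1\leq q\leq r(L)-k$.
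\end{proposition}

\begin{proof}
By the definition of $k$ and Serre duality, there are a subscheme $\xi$ of length $k$ and a homomorphism $\varphi\colon I_\xi\to\sO_X$ that is not a scalar multiple of the inclusion. Put $V:=H^0(L)$ and $V_\xi:=H^0(L\otimes I_\xi)$, so that $\dim V_\xi\geq q+1\geq2$.

The induced linear map $\varphi\colon V_\xi\to V$ is not a scalar multiple of the inclusion either. If $X$ is integral, this holds because $\varphi$ is multiplication by a nonconstant rational function. If $L$ is $k$-very ample, then $V_\xi$ maps onto every quotient of $L\otimes I_\xi$ of length one. It therefore generates $L\otimes I_\xi$, and the claim follows again.

Choose independent elements $w_0,\dots,w_q\in V_\xi$ such that $\varphi$ is not a scalar on their span, and put
$$
\gamma:=\sum_{i=0}^q(-1)^i\,w_0\wedge\cdots\wedge\widehat{w_i}\wedge\cdots\wedge w_q\otimes\varphi(w_i)\in\wedge^qV\otimes V.
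$$
The Koszul differential of the polynomial ring sends $\gamma$ to
$$
\sum_{i<j}\pm\,w_0\wedge\cdots\wedge\widehat{w_i}\wedge\cdots\wedge\widehat{w_j}\wedge\cdots\wedge w_q\otimes Q_{ij},
\qquad Q_{ij}:=w_i\,\varphi(w_j)-w_j\,\varphi(w_i)\in S^2V.
$$
As $\varphi$ is $\sO_X$-linear, each $Q_{ij}$ maps to zero in $H^0(L^2)$. Hence $\gamma$ is a cycle. If $\gamma$ came from $\wedge^{q+1}V\otimes H^0(\sO_X)=\wedge^{q+1}V$, all the $Q_{ij}$ would vanish in $S^2V$. Unique factorization would then give $\varphi(w_0)=cw_0$ for some $c\in\CC$, and consequently $\varphi(w_j)=cw_j$ for all $j$. This contradicts the choice of the $w_i$.
\end{proof}

The second statement is due to Agostini \cite{Ago}. We include a proof in the uniform form that we use.

\begin{proposition}\label{prop:converse}
If $B$ is not $p$-very ample, then $K_{p,1}(X,B;L)\neq0$ for every $L$ of sufficiently large degree on each irreducible component of $X$.
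\end{proposition}

\begin{proof}
Choose a subscheme $\xi$ of length $p+1$, an affine open set $U\supseteq\xi$, and $b\in\Gamma(U,B)$ such that $b|_\xi$ does not come from $H^0(B)$. On $X^p\times X$, let $\sJ$ be the intersection of the ideals of the $p$ diagonals that involve the last factor. Koszul cycles in $\wedge^pH^0(L)\otimes H^0(B\otimes L)$ are the sections of
$$
\sJ\otimes\big(L^{\boxtimes p}\boxtimes(B\otimes L)\big)
$$
that are alternating in the first $p$ factors.

Take $s_0,\dots,s_p\in\Gamma(U,L)$ restricting to a basis of $H^0(L|_\xi)$, with $s_0$ generating $L|_\xi$. Then
$$
\sigma(b):=\sum_{i=0}^p(-1)^i\,s_0\wedge\cdots\wedge\widehat{s_i}\wedge\cdots\wedge s_p\otimes s_ib
$$
is an alternating section of the above sheaf over $U^{p+1}$. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, the sheaf $(\sJ\cap I_{\xi^{p+1}})\otimes(L^{\boxtimes p}\boxtimes(B\otimes L))$ has no $H^1$ once $L$ has large degree on each component. So some global section agrees with $\sigma(b)$ on $\xi^{p+1}$. Taking its alternating part, we get a Koszul cycle $\gamma$ with the same property.

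The space $\wedge^{p+1}H^0(L|_\xi)$ is spanned by $s_0\wedge\cdots\wedge s_p$. If $\gamma$ were a boundary, its restriction to $\xi^{p+1}$ would therefore equal that of $\sigma(b')$ for some $b'\in H^0(B)$. Comparing the coefficients of $s_1\wedge\cdots\wedge s_p$ would give $b|_\xi=b'|_\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymp}]
If $L$ has large degree on each component, then it is globally generated and $H^1(L\otimes B^{-1})=0$. Combine Theorem \ref{thm:van}(1) with Proposition \ref{prop:converse}.
\end{proof}

\section{The gonality theorem for planar curves}\label{sec:gon}

\noindent We now prove Theorem \ref{thm:main}, Theorem \ref{thm:integral} and Corollary \ref{cor:stable}. In this section $X$ is a planar curve with $H^0(\sO_X)=\CC$, of arithmetic genus $g$ and gonality $k$. By definition, $\omega_X$ is $p$-very ample for $0\leq p\leq k-2$. We also have
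\begin{equation}\label{eq:kg}
k\leq g\quad\text{if } g\geq2.
\end{equation}
Indeed, the zero scheme of a nonzero section of $\omega_X$ is infinite or has length $2g-2\geq g$. It thus contains a subscheme $\xi$ of length $g$, and the map $H^0(\omega_X)\to H^0(\omega_X|_\xi)$ between spaces of dimension $g$ has a kernel.

\medskip

Green's duality theorem \cite{Gre} holds on $X$, with the usual proof.

\begin{lemma}\label{lem:duality}
Let $L$ be globally generated, and put $r:=r(L)$. Then $K_{q,1}(X;L)=0$ for $q=0$ and for $q\geq r$, and
$$
K_{q,1}(X;L)^\vee\cong K_{r-1-q,1}(X,\omega_X;L)\quad\text{for } 0\leq q\leq r-1.
$$
\end{lemma}

\begin{proof}
The vanishing for $q=0$ is clear. Put $V:=H^0(L)$. By \eqref{eq:koszul} and \eqref{eq:coker}, the group $K_{q,1}(X;L)$ is the kernel of $H^1(\wedge^{q+1}M_L)\to\wedge^{q+1}V\otimes H^1(\sO_X)$. It vanishes for $q\geq r$, because $M_L$ has rank $r$. For $q\leq r-1$ we have $\wedge^{q+1}M_L^\vee\cong\wedge^{r-1-q}M_L\otimes L$ and $\wedge^{q+1}V^\vee\cong\wedge^{r-q}V$. The Serre dual of the map above is then the Koszul map
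$$
\wedge^{r-q}V\otimes H^0(\omega_X)\longrightarrow H^0(\wedge^{r-1-q}M_L\otimes L\otimes\omega_X),
$$
whose cokernel is $K_{r-1-q,1}(X,\omega_X;L)$.
\end{proof}

Hence, for globally generated $L$, the vanishing asserted in \eqref{eq:gon} follows from
\begin{equation}\label{eq:goal}
K_{p,1}(X,\omega_X;L)=0\quad\text{for } 0\leq p\leq k-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A $k$-very ample line bundle is globally generated. Theorem \ref{thm:van}(1) with $B=\omega_X$ gives \eqref{eq:goal}, and Proposition \ref{prop:GL} gives the nonvanishing.

For the last assertion, fix a very ample line bundle $H$, so that $H^k$ is $k$-very ample. If $L$ has large degree on each component, then $H^1(L\otimes\omega_X^{-1})=0$ and $L\otimes H^{-k}$ is globally generated. Given a finite subscheme, some section of $L\otimes H^{-k}$ vanishes at none of its points. Multiplying by this section shows that $L$ is $k$-very ample.
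\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Since $\omega_X$ is globally generated, we have $k\geq2$. In all cases $\deg L\geq2g$, so $L$ is globally generated. By Proposition \ref{prop:GL}, only \eqref{eq:goal} needs to be checked. For $p\leq k-2$ we have $r(\omega_X)-p-1\geq g-k$.

\smallskip

\noindent(1) Put $A:=\omega_X^2\otimes L^{-1}$, so that $h^1(L\otimes\omega_X^{-1})=h^0(A)$. If $\deg L\geq4g-3$, then $\deg A<0$ and Theorem \ref{thm:van}(1) applies. Otherwise $0\leq\deg A\leq2g-2-2k-2\delta$. Clifford's inequality, which holds for line bundles on integral curves, gives
$$
h^0(A)\leq\tfrac12\deg A+1\leq g-k-\delta.
$$
So Theorem \ref{thm:van}(2) applies.

\smallskip

\noindent(2) Here $-\chi(L\otimes\omega_X^{-1})=3g-3-\deg L\leq g-k-1$, and Theorem \ref{thm:van}(3) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Put $L:=\omega_X^m$. Since $\omega_X$ is ample and $X$ is reduced, we have $H^1(L\otimes\omega_X^{-1})^\vee=H^0(\omega_X^{2-m})=0$. By Theorem \ref{thm:main}, it suffices to show that $H^1(L\otimes I_\zeta)=0$ for each subscheme $\zeta$ of length $k+1$. We use the standard argument of \cite{CFHR}.

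If this group is nonzero, duality gives a nonzero map $L\otimes I_\zeta\to\omega_X$. Let $C\subseteq X$ be the union of the components on which the map is generically nonzero. It induces an injection $L|_C\otimes I_{\zeta\cap C}\hookrightarrow\omega_C$ of sheaves on $C$, and so
$$
\deg L|_C-(k+1)\leq\deg\omega_C.
$$
Let $\kappa$ be the number of nodes at which $C$ meets the rest of $X$. Then $\deg\omega_C=\deg\omega_X|_C-\kappa$, and the inequality becomes
\begin{equation}\label{eq:stable}
(m-1)\deg\omega_X|_C+\kappa\leq k+1.
\end{equation}
If $C\neq X$, the residue theorem on $C$ shows that these $\kappa$ nodes impose dependent conditions on $H^0(\omega_X)$. Hence $\kappa\geq k$, and the left side of \eqref{eq:stable} is at least $k+2$. If $C=X$, the left side is at least $4g-4\geq g+2$, which is at least $k+2$ by \eqref{eq:kg}. Both cases contradict \eqref{eq:stable}.
\end{proof}

\begin{thebibliography}{99}

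\bibitem{Ago} D. Agostini, \emph{Asymptotic syzygies and higher order embeddings}, Int. Math. Res. Not. \textbf{2022}, no. 4, 2934--2967.

\bibitem{AIK} A. Altman, A. Iarrobino, and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem{Ari} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. \textbf{22} (2013), 363--388.

\bibitem{BE1} D. Bayer and D. Eisenbud, \emph{Graph curves}, Adv. Math. \textbf{86} (1991), 1--40.

\bibitem{BE2} D. Bayer and D. Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. \textbf{347} (1995), 719--756.

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{Bri} J. Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\CC\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

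\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek, and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem{Del} P. Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII, Lecture Notes in Math. \textbf{305}, Springer, 1973.

\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 301--313.

\bibitem{ELY} L. Ein, R. Lazarsfeld, and D. Yang, \emph{A vanishing theorem for weight-one syzygies}, Algebra Number Theory \textbf{10} (2016), 1965--1981.

\bibitem{Far} G. Farkas, \emph{Difference varieties and the Green--Lazarsfeld secant conjecture}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C. Voisin (2024), Article 15.

\bibitem{FK} G. Farkas and M. Kemeny, \emph{Linear syzygies of curves with prescribed gonality}, Adv. Math. \textbf{356} (2019), 106810.

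\bibitem{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{Gre} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, with an appendix by M. Green and R. Lazarsfeld, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem{GL} M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. \textbf{83} (1986), 73--90.

\bibitem{Hai1} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{Hai2} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{NP} W. Niu and J. Park, \emph{Effective gonality theorem on weight-one syzygies of algebraic curves}, arXiv preprint, 2024.

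\bibitem{Rat} J. Rathmann, \emph{An effective bound for the gonality conjecture}, preprint, 2016, arXiv:1604.06072.

\bibitem{Sca} L. Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. \textbf{150} (2009), 211--267.

\bibitem{Voi} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface}, J. Eur. Math. Soc. \textbf{4} (2002), 363--404.

\end{thebibliography}

\end{document}
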